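\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}

\title{On $\PP^1$-bundles over $\PP^3$ with a smooth Fano model:\\ a short proof of Pastorino's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cE$ be a normalized rank two bundle on $\PP^3$. Pastorino showed that if $\PP(\cE)$ is not Fano but is isomorphic in codimension one to a smooth Fano 4-fold, then $\cE$ is stable with $c_1=-1$ and $c_2\in\{2,4,6\}$. He also showed that every stable bundle with $c_1=-1$, $c_2=2$ occurs, through a single flip. We give a short proof, based on one Euler characteristic and one base scheme. Two complements identify the second contraction of the Fano 4-fold and show that $c_2=2$ is in fact the only possible value.
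\end{abstract}

\tableofcontents

\section{Introduction}

Szurek and Wi\'sniewski \cite{SW90} determined the rank two bundles $\cE$ on $\PP^3$ for which $X=\PP(\cE)$ is Fano. Pastorino \cite{Pas26} studied the case where $X$ is not Fano, but has a small $\mathbb{Q}$-factorial modification which is a smooth Fano 4-fold $X^+$. His main theorem says that $\cE$ is then stable and, after a twist, has $c_1=-1$ and $c_2\in\{2,4,6\}$, and that conversely $X^+$ exists whenever $\cE$ is stable with $c_1=-1$, $c_2=2$. We know of no other proof. Here each half of the theorem is reduced to one computation.

For the necessary condition, the computation is
\[
h^0(-K_{X^+})=111-24c_2 .
\]
It gives $c_2\le 4$ at once. It replaces the analysis in \cite{Pas26} of the ruled surfaces containing the flipped curves, of the Mori cone of $X$, and of the volume of an extremal nef divisor.

For the existence of $X^+$, we show that the evaluation map of $\cE(2)$ has cokernel $\cO_L(-1)$, where $L$ is a line. The corresponding linear system on $X$ therefore has a smooth rational curve as its base \emph{scheme}. This determines the normal bundle of the curve, and it makes $-K_{X^+}$ a sum of two base point free divisors. We thus avoid the list of jumping lines, the sections of $\cE(2)$ vanishing on two conics, and the study of the curves on the blow-up of $\PP^3$ along these conics, which form the core of the proof in \cite{Pas26}.

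Several ingredients come from earlier work. Like \cite{Pas26}, we start from the description of small modifications of Fano 4-folds by Kawamata and Casagrande \cite{Kaw89,Cas13}. From \cite{Pas26} we keep the use of secant lines to prove stability, the construction of the flip by a blow-up and a blow-down, and the decomposition $-K_X=D+T$ of Section \ref{SecTwo}. The invariance of $\chi(-K)$ under these flips is due to Casagrande \cite{Cas17}; in \cite{Pas26} it serves to compute invariants when $c_2=2$. The double line of Proposition \ref{PropZ} is due to Hartshorne and Sols \cite{HS81}. We reprove these last two facts. Manolache \cite{Man12} used the double line to see that $\cE(2)$ is not globally generated, and evaluation maps with cokernel $\cO_L(-1)$ appear for other bundles in \cite{ACM18}.

The proof of the main theorem consists of Sections \ref{SecNec}, \ref{SecBase} and \ref{SecFlip}. The remaining two parts are complements and are not used in it. Section \ref{SecSecond} recovers Pastorino's description of the geometry of $X^+$, with explicit equations. Section \ref{SecFour} excludes $c_2=4$, so that both cases left open in \cite{Pas26} are empty.

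\paragraph{Notation and Conventions.}
The ground field is $\mathbb{C}$. An \emph{SQM} is a birational map between normal $\mathbb{Q}$-factorial projective varieties which is an isomorphism in codimension one. Chern classes on $\PP^3$ are viewed as integers. We write $\pi\colon X=\PP(\cE)\to\PP^3$ for the bundle of rank one quotients of $\cE$, $\xi$ for its tautological class, and $H$ for the class of $\pi^*\cO(1)$. Thus
\[
-K_X=2\xi+(4-c_1)H .
\]

\section{The main theorem}

The following is \cite[Theorem 2.1]{Pas26}, with the value $c_2=6$ removed from (a).

\begin{theorem}\label{ThmMain}
Let $X=\PP(\cE)$, where $\cE$ is a rank two vector bundle on $\PP^3$.
\begin{itemize}
\item[(a)] Suppose that $X$ is not Fano and admits an SQM to a smooth Fano 4-fold. Then $\cE$ is stable and, after a twist, $c_1=-1$ and $c_2\in\{2,4\}$.
\item[(b)] Suppose that $\cE$ is stable with $c_1=-1$ and $c_2=2$. Then $X$ is the flip of a small extremal contraction of a smooth Fano 4-fold $X^+$.
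\end{itemize}
\end{theorem}

We use the following standard facts on a rank two bundle $\cE$ on $\PP^3$ with $c_1=-1$; see \cite[\S\S1--3]{Har78}.
\begin{itemize}
\item $\cE$ is stable if and only if $H^0(\cE)=0$. In that case $c_2>0$ (Schwarzenberger's inequality), and $H^0(\cE|_P)=0$ for a general plane $P$ (Barth's restriction theorem \cite{Bar77}).
\item Serre duality reads $h^i(\cE(m))=h^{3-i}(\cE(-3-m))$, and Riemann--Roch reads
\begin{equation}\label{EqRR}
\chi(\cE(m))=(2m+3)\Bigl(\frac{(m+1)(m+2)}{6}-\frac{c_2}{2}\Bigr).
\end{equation}
Taking $m=-1$ shows that $c_2$ is even.
\item If a section of $\cE(k)$ vanishes on no divisor, then its zero scheme $Z$ is empty or a local complete intersection of codimension two. It has degree $c_2+k(k-1)$, and there is an exact sequence
\begin{equation}\label{EqKoszul}
0\to\cO(-k)\to\cE\to\cI_Z(k-1)\to0 .
\end{equation}
This applies to any nonzero section when $H^0(\cE(k-1))=0$. The same holds for the restriction of $\cE$ to a plane.
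\end{itemize}

We also state the two complements. The first is \cite[Theorem 2.2]{Pas26}, to which we add the identification of the variety $V$.

\begin{theorem}\label{ThmBir}
In case (b) of Theorem \ref{ThmMain}, the cones $\Nef(X)$, $\Mov(X)$, $\Eff(X)$ are spanned by $H$ together with $\xi+3H$, $\xi+2H$, $\xi+H$, respectively. The 4-fold $X^+$ has two extremal contractions:
\begin{itemize}
\item $\gamma_1$ contracts a single plane, with normal bundle $\cO(-1)^{\oplus2}$;
\item $\gamma_2\colon X^+\to V$ contracts a divisor onto a smooth conic in a complete intersection $V\subset\PP^6$ of two quadrics. The divisor is a quadric bundle over the conic with exactly two singular fibers, and $V$ is locally a hypersurface in a smooth 5-fold.
\end{itemize}
The invariants of $X^+$ are $c_1^4=289$, $c_1^2c_2=166$, $h^0(-K)=63$, $h^{2,2}=3$, and $h^{i,j}=0$ for $i\neq j$.
\end{theorem}

\begin{theorem}\label{ThmFour}
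The value $c_2=4$ does not occur in Theorem \ref{ThmMain}(a). Hence $\PP(\cE)$ is a non-Fano SQM of a smooth Fano 4-fold if and only if $\cE$ is a twist of a stable bundle with $c_1=-1$ and $c_2=2$.
\end{theorem}

\section{Necessary conditions on $\cE$}\label{SecNec}

We need one general result on Fano 4-folds.

\begin{lemma}[\cite{Kaw89}, {\cite[Remark 3.6]{Cas13}}]\label{LemSQM}
Let $\phi\colon X\dashrightarrow X^+$ be an SQM, where $X^+$ is a smooth Fano 4-fold. Then $X$ is smooth and $\phi$ factors as
\[
X\xleftarrow{\ \sigma\ }\hat X\xrightarrow{\ \sigma^+\ }X^+ ,
\]
where $\sigma$ blows up disjoint smooth rational curves $\ell_1,\dots,\ell_r$ with normal bundle $\cO(-1)^{\oplus3}$, and $\sigma^+$ blows up $r$ disjoint copies of $\PP^2$.
\end{lemma}

The two blow-ups have the same exceptional divisor $E$. Comparing their canonical bundle formulas gives
\begin{equation}\label{EqK}
(\sigma^+)^*(-K_{X^+})=\sigma^*(-K_X)-E .
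\end{equation}
Let $C\subset X$ be an irreducible curve other than the $\ell_i$, with strict transform $\hat C$. By adjunction and by \eqref{EqK},
\begin{equation}\label{EqCurves}
-K_X\cdot\ell_i=-1,\qquad -K_X\cdot C\ge 1+E\cdot\hat C\ge1 .
\end{equation}

Now let $X=\PP(\cE)$ be as in Theorem \ref{ThmMain}(a). Since $X$ is not Fano, $r\ge1$. So $-K_X$ has odd degree on some curve, and $c_1$ is odd. We twist $\cE$ so that $c_1=-1$; then $-K_X=2\xi+5H$.

\begin{lemma}\label{LemChi}
We have $h^0(-K_{X^+})=111-24c_2$. In particular $c_2\le4$.
\end{lemma}

\begin{proof}
On each component of $E$, the line bundle $\sigma^*\cO(-K_X)$ is the pull-back of $\cO_{\ell_i}(-1)$, so it has no cohomology there. By Kodaira vanishing and \eqref{EqK},
\[
h^0(-K_{X^+})=\chi\bigl(\hat X,\sigma^*(-K_X)-E\bigr)=\chi(X,-K_X)=\chi\bigl(\PP^3,(S^2\cE)(5)\bigr).
\]
The bundle $(S^2\cE)(1)$ has Chern character $3+(1-4c_2)h^2$, where $h$ is the class of a plane. By Riemann--Roch the last term is $3\chi(\cO(4))+6(1-4c_2)=111-24c_2$.
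\end{proof}

To prove stability we lift curves from $\PP^3$ to $X$. Let $C\subset\PP^3$ be a smooth irreducible curve of degree $d$, and take a nonzero section of $\cE(k)|_C$ whose zero scheme has length $m$. It spans a line subbundle of $\cE|_C$ of degree $m-kd$. The quotient has degree $(k-1)d-m$ and defines a curve $\tilde C\subset X$ over $C$, with
\begin{equation}\label{EqLift}
-K_X\cdot\tilde C=(2k+3)d-2m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmMain}(a)]
Suppose that $\cE$ is not stable. Let $k\le0$ be minimal such that $\cE(k)$ has a nonzero section, and let $Z$ be the zero scheme of such a section.

If $Z=\emptyset$, then $\cE$ splits by \eqref{EqKoszul}, so the transitive action of $\mathrm{SL}_4$ on $\PP^3$ lifts to $X$. By \eqref{EqCurves} it preserves $\bigcup\ell_i$, and hence the nonempty proper subset $\bigcup\pi(\ell_i)$ of $\PP^3$. This is absurd.

So $Z$ is a curve, and its degree $c_2+k(k-1)$ is even. Choose a plane $P$ containing no component of $Z$ and none of the $\pi(\ell_i)$. The finite scheme $Z\cap P$ has a subscheme of length two, which spans a line $L\subset P$. By \eqref{EqLift}, $-K_X\cdot\tilde L\le 3-4<0$. Hence $\tilde L$ is one of the $\ell_i$, against the choice of $P$.

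Thus $\cE$ is stable. Its class $c_2$ is positive and even, and $c_2\le 4$ by Lemma \ref{LemChi}.
\end{proof}

\section{The case $c_2=2$}\label{SecTwo}

Throughout this section $\cE$ is stable with $c_1=-1$ and $c_2=2$. Put
\[
D:=\xi+2H,\qquad T:=\xi+3H,\qquad\text{so that}\qquad -K_X=D+T .
\]

\subsection{The base scheme of $|D|$}\label{SecBase}

The next statement is due to Hartshorne and Sols. We include a proof to keep the argument self-contained.

\begin{proposition}[\cite{HS81}]\label{PropZ}
In suitable coordinates there is an exact sequence
\begin{equation}\label{EqZ}
0\to\cO(-1)\xrightarrow{\ s\ }\cE\to\cI_Z\to0,\qquad \cI_Z=(x^2,xy,y^2,xf-yg),
\end{equation}
where $f,g$ are coprime quadratic forms in $z,w$. If $L=\{x=y=0\}$, then $\cI_Z/\cI_L^2\simeq\cO_L(-3)$.
\end{proposition}

\begin{proof}
On a general plane $P$ we have $H^0(\cE|_P)=0$. Hence $H^2(\cE(1)|_P)=0$ by duality, while $\chi(\cE(1)|_P)=2$ by \eqref{EqRR}. So $\cE(1)|_P$ has a section vanishing on a scheme of length two, and \eqref{EqKoszul} gives $H^1(\cE(m)|_P)=0$ for $m\ge1$. Therefore $H^2(\cE)\hookrightarrow H^2(\cE(1))\hookrightarrow\cdots$, and $H^2(\cE)=0$ by Serre vanishing. Now \eqref{EqRR} gives $h^1(\cE)=2$ and $h^1(\cE(-1))\ge1$. A nonzero class in $H^1(\cE(-1))$ is thus killed by two independent linear forms $a,b$, and the Koszul sequence
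\[
0\to\cE(-1)\to\cE^{\oplus2}\to(a,b)\cdot\cE(1)\to0
\]
yields a nonzero section $s$ of $\cE(1)$.

By \eqref{EqKoszul}, its zero scheme $Z$ has degree two and $\chi(\cO_Z)=1-\chi(\cE)=3$. A reduced curve of degree two has $\chi(\cO)\le2$, so $Z$ is a double structure on a line $L=\{x=y=0\}$. As $Z$ has no embedded points, $\cI_L^2\subset\cI_Z$ and $\cI_L/\cI_Z$ is a line bundle on $L$. It has $\chi=2$, so it is $\cO_L(1)$. The surjection $\cI_L/\cI_L^2=\cO_L(-1)^{\oplus2}\to\cO_L(1)$ sends $x,y$ to coprime quadratic forms $g,f$. Its kernel $\cI_Z/\cI_L^2$ is $\cO_L(-3)$, generated by $xf-yg$.
\end{proof}

\begin{lemma}\label{LemBase}
The base scheme of $|D|$ is a smooth rational curve $\ell$, with $D\cdot\ell=-1$ and $\cN_{\ell/X}\simeq\cO(-1)^{\oplus3}$. The system $|T|$ is base point free, and $\ell$ is the only curve it contracts.
\end{lemma}

\begin{proof}
Every twist of \eqref{EqZ} is exact on global sections. As $\cO(2)$ and $\cI_Z(3)$ are globally generated, so is $\cE(3)$, and $|T|$ is base point free. Likewise $\cO(1)$ is globally generated and the sections of $\cI_Z(2)$ generate $\cI_L^2(2)$. Hence
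\[
\operatorname{coker}\bigl(H^0(\cE(2))\otimes\cO\to\cE(2)\bigr)=(\cI_Z/\cI_L^2)(2)\simeq\cO_L(-1).
\]
The base scheme of $|D|$ parametrizes the rank one quotients of $\cE(2)$ which kill all global sections. It is therefore the projectivization of this cokernel, $\ell:=\PP(\cO_L(-1))\simeq L$. In particular $D\cdot\ell=-1$, $H\cdot\ell=1$ and $T\cdot\ell=0$.

Any other irreducible curve $C$ has $D\cdot C\ge0$ and $H\cdot C\ge0$. These are not both zero, because $D$ has degree one on the fibers of $\pi$. So $T\cdot C>0$.

Finally, $\cI_\ell(D)$ is globally generated, hence so is its quotient $\cN_{\ell/X}^\vee\otimes\cO_\ell(-1)$. Since $-K_X\cdot\ell=-1$, adjunction gives $\deg\cN_{\ell/X}=-3$. So this quotient has degree zero, and it is trivial.
\end{proof}

\subsection{The flip}\label{SecFlip}

We use the Fujiki--Nakano criterion \cite{Nak71,FN72}. Let $E$ be a smooth divisor in a complex manifold, and suppose that $E$ is a projective bundle over a manifold $S$, with $\cO(E)$ of degree $-1$ on the fibers. Then the manifold is the blow-up of another complex manifold along a copy of $S$, with exceptional divisor $E\to S$.

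\begin{proof}[Proof of Theorem \ref{ThmMain}(b)]
Let $\sigma\colon\hat X\to X$ be the blow-up of $\ell$. By Lemma \ref{LemBase}, its exceptional divisor is $E=\ell\times\PP^2$, with $\cO(E)|_E=\cO(-1,-1)$. The criterion gives a blow-down $\sigma^+\colon\hat X\to X^+$ to a compact complex manifold, which projects $E$ onto a plane $\Pi\simeq\PP^2$ with normal bundle $\cO(-1)^{\oplus2}$.

By Lemma \ref{LemBase}, the divisors $\sigma^*T$ and $\sigma^*D-E$ are base point free. The first contracts exactly the curves in $E$, and the second restricts to $\cO(0,1)$ on $E$. So the curves contracted by both are exactly the curves $\ell\times\{q\}$, which are the nontrivial fibers of $\sigma^+$. The two morphisms therefore factor through $X^+$, and their product is finite on $X^+$. Let $T^+$ and $D^+$ be the pull-backs to $X^+$ of the two hyperplane classes. Then $D^++T^+$ is ample. It agrees with $-K_{X^+}$ outside $\Pi$, hence everywhere. Thus $X^+$ is a smooth projective Fano 4-fold, of Picard number two.

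Let $X\to W$ be the Stein factorization of the morphism given by $|T|$. It contracts only $\ell$, and $K_X\cdot\ell=1$. The induced morphism $\gamma_1\colon X^+\to W$ sends $\Pi$ to a point and is an isomorphism elsewhere. So $\gamma_1$ is a $K$-negative small extremal contraction, and $X\to W$ is its flip.
\end{proof}

Theorem \ref{ThmMain} is now proved.

\subsection{The divisorial contraction of $X^+$}\label{SecSecond}

\begin{proof}[Proof of Theorem \ref{ThmBir}]
We have already described $\gamma_1$. Let $\gamma_2$ be the morphism given by $|D^+|$. Let $F\in|\xi+H|$ be the divisor of $s$, and $F^+\subset X^+$ its transform. The divisor $F$ contains the surface $\pi^{-1}(L)$, and the rest of $F$ maps isomorphically onto $\PP^3\setminus L$. So $F$ is prime. On this open part of $F$, the systems $|D|$ and $|T|$ restrict to the quadrics and the cubics in $\cI_Z$.

\emph{The target.} By \eqref{EqZ}, $H^0(\cE(2))$ has a basis $xs,ys,zs,ws,u_0,u_1,u_2$, where the $u_i$ lift $x^2,xy,y^2$. Moreover
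\[
yu_0-xu_1=q_1s,\qquad yu_1-xu_2=q_2s
\]
for some quadratic forms $q_1,q_2$ in $x,y,z,w$. These have no common zero $p\in L$. Indeed, differentiating the relations at such a point would give $u_0(p)=u_1(p)=u_2(p)=0$, and the whole fiber $\pi^{-1}(p)$ would be in the base locus of $|D|$. Multiplying the relations by $s$, we see that $\gamma_2$ maps $X^+$ into
\[
V:=\{\,yu_0-xu_1=q_1,\ \ yu_1-xu_2=q_2\,\}\subset\PP^6_{[x:y:z:w:u_0:u_1:u_2]} .
\]
The set $V\cap\{x=y=0\}$ is the plane $\{x=y=z=w=0\}$. Its complement in $V$ is an $\mathbb{A}^1$-bundle over $\PP^3\setminus L$, and $|D|$ maps $X\setminus F$ onto it isomorphically, fiber by fiber. Hence $V$ is an irreducible normal complete intersection, and $\gamma_2\colon X^+\to V$ is birational.

The image of $F^+$ is the conic $\Gamma=\{[0:0:0:0:x^2:xy:y^2]\}$. So $\gamma_2$ is a divisorial extremal contraction, with exceptional locus $F^+$. Outside $\Gamma$ the variety $V$ is smooth. At each point of $\Gamma$ we have $u_0\ne0$ or $u_2\neq0$, so one of the two quadrics is smooth there and contains $V$ as a hypersurface.

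\emph{The fibers.} Use the coordinate $\mu=y/x$ on $\mathbb{A}^1\subset\Gamma$; the other chart is symmetric. After setting $y=\mu x$ and dividing by $x$, the cubics in $\cI_Z$ span the $\mathbb{C}[\mu]$-module with basis $x^2,xz,xw,f-\mu g$. Hence $\gamma_2$ and $|T^+|$ together map the part of $F^+$ over $\mathbb{A}^1$ birationally onto
\[
\{\,t_0t_3=(f-\mu g)(t_1,t_2)\,\}\subset\mathbb{A}^1\times\PP^3 .
\]
This map is finite by Section \ref{SecFlip}. Its target is normal, being a family of quadrics of rank at least three. So it is an isomorphism. The singular fibers correspond to the squares in the pencil spanned by $f$ and $g$, that is, to the two branch points of the double cover $[f:g]\colon L\to\PP^1$.

\emph{The cones.} The classes $H$ and $T$ are nef and not ample. The classes $H$ and $F$ are effective and not big. The classes $H$ and $D$ are movable. For $\varepsilon>0$, the transform $(1+\varepsilon)D^+-\varepsilon T^+$ of $D-\varepsilon H$ is negative on the curves contracted by $\gamma_2$. These cover $F^+$, so $D-\varepsilon H$ is not movable.

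\emph{The invariants.} Lemma \ref{LemChi} gives $h^0(-K_{X^+})=63$. From \eqref{EqK}, $\cO(E)|_E=\cO(-1,-1)$ and $\xi^2+\xi H+2H^2=0$ we get $c_1(X^+)^4=(2\xi+5H)^4+1=289$. Riemann--Roch then gives $c_1(X^+)^2c_2(X^+)=12(63-1)-2\cdot289=166$. The Hodge numbers are those of $\PP^1\times\PP^3$ with $h^{2,2}$ increased by one, since $X^+$ is obtained from $X$ by replacing a $\PP^1$ with a $\PP^2$.
\end{proof}

\section{The case $c_2=4$}\label{SecFour}

Stable bundles with $c_1=-1$ and $c_2=4$ were classified by B\u{a}nic\u{a} and Manolache \cite{BM85}. We derive directly the little we need, and claim no novelty for the double twisted cubic that appears below. The aim is to find a curve of anticanonical degree one which meets some $\ell_i$.

\begin{proof}[Proof of Theorem \ref{ThmFour}]
We keep the notation of Section \ref{SecNec}, and suppose that $c_2=4$.

\emph{Step 1: $H^0(\cE|_P)=0$ for every plane $P$.} Otherwise, for some $k\le0$, a section of $\cE(k)|_P$ vanishes on a finite scheme of length at least four. A subscheme of length three lies on a line, or lies on a smooth conic, or is the first infinitesimal neighborhood of a point of $P$. By \eqref{EqLift} we obtain, respectively, a curve of anticanonical degree at most $-3$, a curve of even nonpositive degree, or infinitely many curves of negative degree (over the lines through the point). Each case contradicts \eqref{EqCurves}.

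\emph{Step 2: cohomology.} By Step 1, for $m\le0$ the kernel of the multiplication map
\[
H^0(\cO(1))\otimes H^1(\cE(m-1))\to H^1(\cE(m))
\]
contains no tensor of rank one. Comparing with the dimension of the Segre variety, we get $h^1(\cE(-1))\ge h^1(\cE(-2))+3$ unless $h^1(\cE(-2))=0$. But \eqref{EqRR} and duality give $h^1(\cE(-1))=h^1(\cE(-2))+2$. So $h^1(\cE(-2))=0$ and $h^1(\cE(-1))=2$. It follows that $h^2(\cE)=h^1(\cE(-3))=0$, and $h^1(\cE)=5$ by \eqref{EqRR}.

\emph{Step 3: a section of $\cE(2)$.} Consider the universal extension
\[
0\to\cE\to\cQ\to\cO(1)\otimes H^1(\cE(-1))\to0 .
\]
The space $H^0(\cQ)$ is the kernel in Step 2 for $m=0$, so it has dimension at least three. Three independent sections give a map $\cO^{\oplus3}\to\cQ\to\cO(1)^{\oplus2}$. This is a $2\times3$ matrix of linear forms in which every nontrivial combination of the columns has linearly independent entries. It is classical that such a matrix drops rank exactly along a twisted cubic $C$. Its signed minors give a map $\cO(-2)\to\cO^{\oplus3}\to\cQ$ which lands in $\cE$, that is, a section $s$ of $\cE(2)$ vanishing on $C$.

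If $s$ vanished on a plane $P$, then $\cO^{\oplus3}\to\cQ$ would induce a splitting of the extension on $P\setminus C$, and hence on $P$. This is impossible, because $H^1(\cE(-1))\to H^1(\cE(-1)|_P)$ is injective by Step 2. Since $H^0(\cE)=0$, it follows that $s$ vanishes on no divisor. By \eqref{EqKoszul}, its zero scheme $Z\supset C$ has degree six and $\chi(\cO_Z)=1-\chi(\cE(-1))=3$.

\emph{Step 4: one of the $\ell_i$ lies over $C$.} The differential $ds\colon\cN_{C/\PP^3}\to\cE(2)|_C$ goes from a bundle of degree $10$ to one of degree $9$, so its determinant vanishes. Hence $Z$ is not reduced along $C$, and it is a double structure on $C$. As in Proposition \ref{PropZ}, $\cI_C/\cI_Z$ is a line bundle of degree one on $C$. It is the cokernel of the transpose of $ds$. So $ds$ has constant rank one, its kernel has degree $-1$, and its image is a subbundle $\cB\subset\cE(2)|_C$ of degree $11$. The quotient by $\cB$ has degree $-2$. It defines a curve $\ell\subset X$ over $C$, with $-K_X\cdot\ell=2(-2)+3=-1$. By \eqref{EqCurves}, $\ell$ is one of the $\ell_i$.

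\emph{Step 5: a curve of degree one meets $\ell$.} The osculating planes of $C$ define a subbundle of $\cN_{C/\PP^3}$ of degree $4$, while the embedded tangent planes $T_pZ$ define $\ker ds$, of degree $-1$. So for general $p\in C$ the plane $T_pZ$ cuts on $C$ a divisor $2p+q$ with $q\neq p$. On the line $L$ through $p$ and $q$, the section $s$ vanishes at least twice at $p$ and at least once at $q$. By \eqref{EqLift}, $-K_X\cdot\tilde L=7-2m$ with $m\ge3$. As $p$ is general, $\tilde L$ is none of the $\ell_i$, so $m=3$ and $-K_X\cdot\tilde L=1$.

The zero of $s|_L$ at $q$ is therefore simple, and the subbundle spanned by $s|_L$ has fiber $ds(T_qL)=\cB_q$ at $q$. Thus $\tilde L$ meets $\ell$ over $q$, and \eqref{EqCurves} gives $-K_X\cdot\tilde L\ge2$, a contradiction.

This excludes $c_2=4$. The last assertion of the theorem follows from Theorem \ref{ThmMain}.
\end{proof}

\end{document}
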